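\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

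\title[Singular random cocycles in every dimension]{Random linear cocycles with singular components:\\ a dichotomy in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study i.i.d.\ products of finitely many real $d\times d$ matrices of arbitrary ranks. At every irreducible tuple with simple first Lyapunov exponent we prove a Bochi--Ma\~n\'e type dichotomy. Either the tuple is a limit of tuples for which some finite product vanishes, or on a whole neighborhood the exponent is weak-H\"older and uniform large deviations estimates and a central limit theorem hold. For almost every tuple with prescribed ranks, one of them full, we characterize the Lyapunov exponents that are continuous, and we obtain exponential large deviations and a nondegenerate central limit theorem. The proof combines a pivoting argument with an arithmetic lower bound for positive integer polynomials.
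\end{abstract}

\maketitle

\section{Introduction and statements}\label{intro}

Fix $d\ge2$, an alphabet $\{1,\dots,k\}$ and a probability vector $p=(p_1,\dots,p_k)$ with positive entries. A tuple $A=(A_1,\dots,A_k)\in\Mat_d(\R)^k$ defines a locally constant linear cocycle over the Bernoulli shift. For a word $w=i_1\cdots i_n$ of length $|w|=n$ put $A_w:=A_{i_1}\cdots A_{i_n}$, with $A_\emptyset=I$. A \emph{random word} has independent letters of law $p$, and $A^n$ stands for $A_w$ with $w$ a random word of length $n$. By the Furstenberg--Kesten theorem the limits
\[
L_1(A)+\dots+L_j(A):=\lim_{n\to\infty}\frac1n\log\norm{\wedge^jA^n}\in[-\infty,\infty)
\]
exist almost surely and equal the limits of the expectations. They define the Lyapunov exponents $L_1\ge\dots\ge L_d$, where $L_j=-\infty$ if the $j$-th limit is $-\infty$. The basic questions are how the exponents depend on $A$, and whether $\log\norm{A^n}$ satisfies large deviations type (LDT) estimates and a central limit theorem (CLT).

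Call $A$ \emph{irreducible} if its components have no common invariant subspace other than $0$ and $\R^d$. For an irreducible tuple of \emph{invertible} matrices with $L_1>L_2$, the answers go back to Le Page~\cite{LP82,LP89}: the exponent is locally H\"older and both limit laws hold. See also~\cite{BQ,DK}. Avila, Eskin and Viana~\cite{AEV} proved that all exponents are continuous on $\GL_d(\R)^k$. Recent work treats pointwise H\"older continuity~\cite{Bar} and limit theorems~\cite{BM} for invertible matrices with a simple top exponent.

Singular matrices occur, for instance, in products of projections and in Schr\"odinger cocycles with infinite barriers. They bring a new phenomenon. A \emph{null word} of $A$ is a word $w$ with $A_w=0$, and a single null word, however long, forces $L_1(A)=-\infty$. The exponent is therefore discontinuous at any tuple with $L_1>-\infty$ which is a limit of tuples with null words.

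Duarte, Dur\~aes, Graxinha and Klein studied this phenomenon for $d=2$, for tuples with both singular and invertible components and nonnegative determinants. They showed in~\cite{DDGK1} that such a tuple is either projectively uniformly hyperbolic, and then $L_1$ is analytic, or a limit of tuples with null words. In~\cite{DDGK2} they proved that almost every such tuple satisfies a CLT and an LDT estimate with rate $e^{-cn^{1/3}}$. Both papers use monotone motion on the projective line, as does the theory of Avila, Bochi and Yoccoz~\cite{ABY} on which they build. This tool is unavailable for $d\ge3$, and negative determinants are left open in~\cite{DDGK1} even for $d=2$. In higher dimension, Freijo and Duarte~\cite{FD} obtained H\"older continuity when all products have the same rank. Duarte and Graxinha~\cite{DG} obtained it under a negative moment condition which excludes singular atoms.

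Our main result is that, under Le Page's hypotheses, \emph{null words are the only cause of discontinuity}, whatever the dimension, the ranks and the signs of the determinants. We need two definitions.

\begin{definition}\label{def regular}
Let $0<b\le1$. A set $\Scal\subset\Mat_d(\R)^k$ is \emph{$b$-regular} if $L_1$ is finite on $\Scal$ and the following hold.
\begin{enumerate}
\item[(R)] There are $C,c>0$ such that for $B,B'\in\Scal$ at distance $\delta\in(0,1)$,
\[
|L_1(B)-L_1(B')|\le C\exp\bigl(-c\log^b(1/\delta)\bigr).
\]
\item[(LDT)] For every $\ep>0$ there are $C,c>0$ such that for all $B\in\Scal$ and $n\ge1$,
\[
\Pp\Bigl\{\Bigl|\frac1n\log\norm{B^n}-L_1(B)\Bigr|>\ep\Bigr\}\le Ce^{-cn^b}.
\]
\item[(CLT)] For every $B\in\Scal$ the limit $\sigma^2=\lim\frac1n\operatorname{Var}\log\norm{B^n}\in[0,\infty)$ exists, and $n^{-1/2}\bigl(\log\norm{B^n}-nL_1(B)\bigr)$ converges in distribution to $\mathscr N(0,\sigma^2)$.
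\end{enumerate}
\end{definition}

Property (R) is called weak-H\"older continuity. For $b=1$ it is H\"older continuity.

\begin{definition}
A \emph{rational family} is a map $\Lambda\ni t\mapsto A(t)\in\Mat_d(\R)^k$ whose entries are polynomials with rational coefficients, where $\Lambda\subset\R^N$, $N\ge2$, is defined by finitely many polynomial equations and non-strict inequalities with integer coefficients.
\end{definition}

The main example is the whole space $\Mat_d(\R)^k$, with $N=kd^2$. Others are the tuples with $\rank A_i\le r_i$, the tuples of nonnegative matrices and the tuples of orthogonal projections.

\begin{theorem}\label{thm dichotomy}
Let $A=A(t_0)$ be a member of a rational family. Assume that $A$ is irreducible and $L_1(A)>L_2(A)\ge-\infty$. Then exactly one of the following holds.
\begin{enumerate}[\rm(a)]
\item There are parameters $t_n\to t_0$ such that $A(t_n)$ has a null word, so that $L_1(A(t_n))=-\infty$.
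\item There is a neighborhood $V$ of $t_0$ in $\Lambda$ such that $\{A(t)\colon t\in V\}$ is $b$-regular for every $b<1/(N+1)$.
\end{enumerate}
\end{theorem}

No arithmetic condition is imposed on $t_0$. At such a tuple, the absence of nearby null words is thus equivalent to each of the following: a local lower bound for $L_1$, continuity, local weak-H\"older continuity, and locally uniform LDT estimates.

The hypotheses are generic, and exterior powers give access to the whole Lyapunov spectrum. Fix ranks $1\le r=r_1\le\dots\le r_k=d$ with $r<d$, and let
\[
\Mcal:=\{A\in\Mat_d(\R)^k\colon \rank A_i=r_i\ \text{ for all } i\}.
\]
This is an analytic manifold of tuples with both singular and invertible components. For $A\in\Mcal$, let $\varrho(A)\in\{0,\dots,r\}$ be the least integer such that every neighborhood of $A$ in $\Mcal$ contains a tuple having a product of that rank.

\begin{theorem}\label{thm ae}
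For Lebesgue almost every $A\in\Mcal$ the following hold.
\begin{enumerate}[\rm(i)]
\item $L_1(A)>\dots>L_r(A)>L_{r+1}(A)=-\infty$.
\item The exponents $L_j$ with $j\le\varrho(A)$ are weak-H\"older on a neighborhood of $A$ in $\Mcal$. Those with $\varrho(A)<j\le r$ are discontinuous at $A$.
\item For each $j\le r$, the tuple $\wedge^jA$ satisfies {\rm(LDT)} with $b=1$ and {\rm(CLT)} with $\sigma>0$.
\end{enumerate}
\end{theorem}

Both sides of the dichotomy occur on open sets. In particular, one matrix of corank one can destroy the continuity of the \emph{first} exponent in any dimension.

\begin{theorem}\label{thm open}
The manifold $\Mcal$ contains a nonempty open set where no tuple has a null word. It also contains a nonempty open set where the tuples with null words are dense, and on which $L_1$ is therefore almost everywhere discontinuous.
\end{theorem}

The regularity statements come from a version of Le Page's theorem for singular matrices. For $C_0,K\ge1$ define the \emph{Diophantine class}
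\[
\Dcal(C_0,K):=\bigl\{B\in\Mat_d(\R)^k\colon \norm{B_w}\ge e^{-C_0|w|^K}\ \text{ for all words } w\bigr\}.
\]

\begin{theorem}\label{thm dioph}
Let $A\in\Dcal(C_0,K)$ be irreducible with $L_1(A)>L_2(A)$. Then $A$ has a neighborhood $\Ucal$ in $\Mat_d(\R)^k$ such that $\Ucal\cap\Dcal(C_0,K)$ is $b$-regular for every $b<1/K$, and also for $b=1$ if $K=1$.
\end{theorem}

Let us describe the method. In dimension two a null word is one real equation, which can be solved by the intermediate value theorem. For higher ranks it is a system of equations, and a very small product need not vanish at any nearby tuple. We use instead the fact that $\norm{A_w}^2$, for the Hilbert--Schmidt norm, is an \emph{integer} polynomial in the matrix entries. By a theorem of Jeronimo, Perrucci and Tsigaridas~\cite{JPT}, if it has no zero in a fixed rational box, then it is at least $\exp(-C|w|^{N+1})$ there.

This bound is far too weak to give the negative moments used by the spectral method. It suffices because cancellations are local. Outside an event of probability $O(e^{-cm})$, the norm lost by concatenating two random words is controlled by the $m$ letters on each side of the junction. We prove this by a counting argument inspired by Gou\"ezel's pivoting technique~\cite{Gou}, which P\'eneau~\cite{Pen} adapted to strongly irreducible semigroups of possibly singular matrices. The resulting estimate is a deviation inequality in the sense of Mathieu and Sisto~\cite{MS}, whose dyadic approach to the CLT we follow. The passage from large deviations to a modulus of continuity follows Goldstein and Schlag~\cite{GS}; see also~\cite{DK}.

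Table~\ref{table} compares the results.

\begin{table}[ht]
\small
\begin{tabular}{|l||c|c|c|}
\hline
& Regularity of $L_1$ & LDT & CLT\\
\hline\hline
invertible, any $d$ \cite{LP82,LP89} & H\"older & $e^{-cn}$ & yes\\
\hline
$\Mcal$, $d=2$, $\det\ge0$ \cite{DDGK1,DDGK2} & analytic or discontinuous & $e^{-cn^{1/3}}$, a.e. & a.e.\\
\hline
$\Mcal$, any $d$ (this paper) & weak-H\"older or discontinuous & $e^{-cn}$, a.e. & a.e.\\
\hline
\end{tabular}
\medskip
\caption{Irreducible Bernoulli cocycles with $L_1>L_2$.}\label{table}
\end{table}

Some questions remain open. We do not treat Markov shifts or tuples with $L_1=L_2$. Nor do we characterize alternative (b) by a dominated splitting, so for $d=2$ and nonnegative determinants the dichotomy of~\cite{DDGK1} is more precise than ours. Irreducibility cannot be dropped from Theorem~\ref{thm dichotomy}, as Example~\ref{example} shows.

Section~\ref{cuts} contains the pivoting argument. In Section~\ref{stat} we deduce Theorem~\ref{thm dioph}. Section~\ref{null} deals with null words and proves Theorems~\ref{thm dichotomy}, \ref{thm ae} and~\ref{thm open}.

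\section{Aligned cuts}\label{cuts}

In this section we show that a random word, placed between two arbitrary words, can with high probability be cut at a place where the norm is multiplicative up to a constant. Norms are Euclidean operator norms. For nonzero matrices $g,h$ put
\[
\alpha(g,h):=\frac{\norm{gh}}{\norm g\,\norm h}\in[0,1],\qquad
\kappa(h):=\frac{\norm{\wedge^2h}}{\norm h^2}\in[0,1].
\]
Thus $\kappa(h)$ is the ratio of the second singular value of $h$ to the first. The next two lemmas are a form of the avalanche principle~\cite{GS,DK}.

\begin{lemma}\label{lem three}
If $gh\ne0$ and $hg'\ne0$, then
\[
|\alpha(g,hg')-\alpha(g,h)|\le\frac{3\kappa(h)}{\alpha(h,g')},\qquad
|\alpha(gh,g')-\alpha(h,g')|\le\frac{3\kappa(h)}{\alpha(g,h)}.
\]
\end{lemma}

\begin{proof}
Normalize the three matrices to have norm one. Choose $h_1$ of rank one with $\norm{h_1}=1$ and $\norm{h-h_1}=\kappa(h)$. Then $\norm{gh_1g'}=\norm{gh_1}\norm{h_1g'}$. Replacing $h_1$ by $h$ changes each of these norms by at most $\kappa(h)$, so
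\[
\bigl|\norm{ghg'}-\norm{gh}\norm{hg'}\bigr|\le3\kappa(h).
\]
Now divide by $\norm{hg'}$ or by $\norm{gh}$.
\end{proof}

For $0<a\le1/5$, an \emph{$a$-chain} is a sequence of nonzero matrices $h_1,\dots,h_q$ such that $\kappa(h_i)\le a^4$ and $\alpha(h_i,h_{i+1})\ge a$ for all $i$.

\begin{lemma}\label{lem chain}
An $a$-chain satisfies $\alpha(h_1\cdots h_i,\,h_{i+1}\cdots h_q)\ge a/4$ for $1\le i<q$.
\end{lemma}

\begin{proof}
If $\alpha(h_1\cdots h_{i-1},h_i)\ge a/2$, then Lemma~\ref{lem three} gives $\alpha(h_1\cdots h_i,h_{i+1})\ge a-6a^3\ge a/2$. By induction this bound holds for all $i<q$. Symmetrically, $\alpha(h_i,h_{i+1}\cdots h_q)\ge a/2$. If $i+1<q$, another application of Lemma~\ref{lem three}, with $h=h_{i+1}$, bounds the quantity in the statement from below by $a/2-6a^3\ge a/4$.
\end{proof}

For the rest of this section, $A$ is irreducible and $L_1(A)>L_2(A)$. In particular $L_1(A)$ is finite and $A$ has no null words.

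\begin{lemma}\label{lem initial}
There is $c_0\in(0,1)$ with the following property. For every $\delta>0$ there are $n_0\ge1$, $\eta\in(0,1/16)$ and a neighborhood $\Ucal_0$ of $A$ such that, for $B\in\Ucal_0$ and independent random words $z,z'$ of length $n_0$, the matrix $B_z$ is nonzero and
\begin{enumerate}[\rm(i)]
\item $\Pp\{\kappa(B_z)>\eta^9\}\le\delta$ and $\Pp\{\alpha(B_z,B_{z'})<\eta\}\le\delta$;
\item $\Pp\{\alpha(B_z,g)\ge\eta\}\ge c_0$ and $\Pp\{\alpha(g,B_z)\ge\eta\}\ge c_0$ for every matrix $g\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L=L_1(A)$ and fix $\theta>0$ with $10\theta<L-L_2(A)$. Let $z,z'$ have length $n$ and put $\eta=e^{-\theta n}$. As $n\to\infty$ we have $\frac1n\log\kappa(A_z)\to L_2(A)-L$ and $\frac1n\log\alpha(A_z,A_{z'})\to0$ in probability. So for large $n$,
\begin{equation}\label{eq initial 1}
\Pp\{\kappa(A_z)>\eta^9/2\}\le\delta,\qquad \Pp\{\alpha(A_z,A_{z'})<2\eta\}\le\delta.
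\end{equation}

Let $Y$ be the set of words of length less than $d$. By irreducibility the vectors $A_yx$, $y\in Y$, span $\R^d$ for every unit vector $x$. By compactness there is $c_1>0$ such that $\max_{y\in Y}\norm{hA_yx}\ge c_1\norm h$ for all matrices $h$ and unit vectors $x$. For large $n$ we have $\norm{A_z}\ge e^{n(L-\theta/4)}$ with probability at least $1/2$. Hence for every unit vector $x$ there is $y\in Y$ with
\[
\Pp\bigl\{\norm{A_{zy}x}\ge c_1e^{n(L-\theta/4)}\bigr\}\ge\frac1{2|Y|}.
\]
Delete the first $|y|$ letters of $zy$. This decreases $\norm{A_{zy}x}$ by at most a constant factor, and it leaves a random word of length $n$ conditioned to end with $y$. So for some $c_2>0$,
\[
\Pp\bigl\{\norm{A_zx}\ge c_2e^{n(L-\theta/4)}\bigr\}\ge\frac{(\min_ip_i)^d}{2|Y|}=:2c_0.
\]
For large $n$ we also have $\Pp\{\norm{A_z}>e^{n(L+\theta/4)}\}\le c_0$ and $c_2e^{-\theta n/2}\ge2\eta$. Therefore
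\begin{equation}\label{eq initial 2}
\Pp\{\norm{A_zx}\ge2\eta\norm{A_z}\}\ge c_0\qquad\text{for all unit vectors } x.
\end{equation}
The transposed tuple is irreducible, and reversing a random word preserves its law. So~\eqref{eq initial 2} also holds with $A_z^T$ in place of $A_z$.

Fix such a large $n=n_0$. For $B$ close to $A$, the finitely many matrices $B_z/\norm{B_z}$ are close to $A_z/\norm{A_z}$. Then~\eqref{eq initial 1} gives (i). For (ii), apply~\eqref{eq initial 2} to $x=gv/\norm g$, where $v$ is a unit vector with $\norm{gv}=\norm g$, and do the same for $g^T$.
\end{proof}

\begin{proposition}\label{prop cut}
There are a neighborhood $\Ucal_0$ of $A$ and constants $a_0\in(0,1)$ and $C,c>0$ with the following property. Let $B\in\Ucal_0$ have no null words, let $u,v$ be any words and let $z$ be a random word of length $m$. With probability at least $1-Ce^{-cm}$, there is a factorization $z=z'z''$ such that
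\[
\alpha(B_{uz'},B_{z''v})\ge a_0.
\]
\end{proposition}

\begin{proof}
Choose $M\ge2$ with $(1-c_0^2)^{M-1}\le1/100$, and apply Lemma~\ref{lem initial} with $\delta=1/(400M)$. Put $a_0=\eta/8$ and $J=\lfloor m/(2Mn_0)\rfloor$. We show that the probability of failure is at most $2^{-J}$. After conditioning on the last few letters of $z$ and moving them into $v$, we may assume that $m=2Mn_0J$ with $J\ge1$.

\smallskip
\emph{Step 1: slots and links.} Divide $z$ into $J$ \emph{slots}, each made of $2M$ blocks of length $n_0$. Denote the matrices of the blocks in slot $i$, from left to right, by
\[
F_{i,1},\dots,F_{i,M},\ G_{i,M},\dots,G_{i,1}.
\]
Call the slot \emph{good} if each of these matrices has $\kappa\le\eta^9$ and each consecutive pair has $\alpha\ge\eta$. A slot fails to be good with probability at most $4M\delta=1/100$.

Add two boundary indices $0$ and $J+1$, with $G_{0,s}=F_{J+1,s}=I$. Consider $0\le i<j\le J+1$ with $(i,j)\ne(0,J+1)$. Let $g_0$ be the product of the slots strictly between $i$ and $j$, multiplied on the left by $B_u$ if $i=0$ and on the right by $B_v$ if $j=J+1$. Define
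\[
g_s:=G_{i,s}\,g_{s-1}\,F_{j,s}\qquad(1\le s\le M).
\]
These matrices are nonzero because $B$ has no null words. We say that $i$ and $j$ are \emph{linked} if for some $1\le s\le M-1$,
\begin{equation}\label{eq link}
\norm{g_s}\ge\eta^2\,\norm{G_{i,s}}\,\norm{g_{s-1}}\,\norm{F_{j,s}}.
\end{equation}
This event depends only on the slots with indices in $[i,j]$.

Condition on all slots other than $i$ and $j$, and reveal $F_{j,1},G_{i,1},F_{j,2},G_{i,2},\dots$ in this order. By Lemma~\ref{lem initial}(ii), at each stage~\eqref{eq link} holds with conditional probability at least $c_0^2$. Hence
\begin{equation}\label{eq unlinked}
\Pp\{i\text{ and }j\text{ are not linked}\mid\text{all other slots}\}\le1/100.
\end{equation}

\smallskip
\emph{Step 2: deleting slots.} Start from $S=\{0,\dots,J+1\}$ and delete the slots which are not good. Then, as long as $S$ has two consecutive elements $(i,j)\ne(0,J+1)$ which are not linked, take the leftmost such pair and delete those of its members that lie in $\{1,\dots,J\}$. We estimate the probability that this process ends with $S=\{0,J+1\}$.

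In that case, call the collection of deleted single slots and unlinked pairs the \emph{record} of the process. Each index in $\{1,\dots,J\}$ belongs to exactly one item of the record, so there are at least $J/2$ items. Give each index one of five labels: single, paired with $0$, paired with $J+1$, left member of an interior pair, right member of an interior pair. Interior pairs do not cross, since a pair is deleted only after all indices between its members. The labels therefore determine the record, and there are at most $5^J$ records.

Fix a possible record and one order of deletion in which it can occur. Consider a pair $(i,j)$ and an earlier pair $(i',j')$. When the earlier pair was deleted, its members were consecutive in $S$, and the non-boundary members of $(i,j)$ survived. These members thus lie outside $[i',j']$. They also differ from all single slots of the record. So the events attached to the earlier items do not depend on slots $i$ and $j$.

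By~\eqref{eq unlinked} and the independence of the slots, the events attached to all items hold simultaneously with probability at most $100^{-J/2}$. Summing over the records, the process deletes every slot with probability at most $5^J10^{-J}=2^{-J}$.

\smallskip
\emph{Step 3: a surviving slot gives a cut.} Suppose that some slot survives. Then all surviving slots are good, and consecutive elements $i<j$ of the final set $S$ are linked. For each such pair choose $s\le M-1$ satisfying~\eqref{eq link} and write
\begin{equation}\label{eq piece}
g_M=G_{i,M}\cdots G_{i,s+1}\;g_s\;F_{j,s+1}\cdots F_{j,M},
\end{equation}
omitting the identity factors at the boundary. The product of these matrices $g_M$ over all consecutive pairs is $B_{uzv}$. We claim that the resulting list of factors is an $(\eta/2)$-chain.

At least one of $G_{i,s}$ and $F_{j,s}$ belongs to a good slot. By~\eqref{eq link},
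\[
\kappa(g_s)\le\eta^{-4}\kappa(G_{i,s})\kappa(F_{j,s})\le\eta^5\le(\eta/2)^4.
\]
The same inequality~\eqref{eq link} gives $\alpha(G_{i,s},g_{s-1}F_{j,s})\ge\eta^2$. If $i\ne0$, Lemma~\ref{lem three} then yields
\[
\alpha(G_{i,s+1},g_s)\ge\eta-3\eta^9/\eta^2\ge\eta/2.
\]
In the same way $\alpha(g_s,F_{j,s+1})\ge\eta/2$ if $j\ne J+1$. All other factors are blocks of good slots, and all other adjacent factors are consecutive blocks of one good slot. This proves the claim. By Lemma~\ref{lem chain}, cutting $z$ in the middle of a surviving slot gives $\alpha\ge\eta/8=a_0$.
\end{proof}

\section{Statistical properties}\label{stat}

This section is devoted to Theorem~\ref{thm dioph}.

\subsection{Assumptions}
Let $A\in\Dcal(C_0,K)$ be irreducible with $L_1(A)>L_2(A)$. Let $\Ucal$ be a bounded neighborhood of $A$ on which Proposition~\ref{prop cut} holds, and put $\Scal=\Ucal\cap\Dcal(C_0,K)$. We will shrink $\Ucal$ once, in Section~\ref{modulus}. Below, $B$ ranges over $\Scal$, and the positive constants $C,c$ may change from line to line but do not depend on $B$. Write
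\[
X(w):=\log\norm{B_w},\qquad X_n:=\log\norm{B^n},\qquad \ell_n:=\EE X_n,\qquad L:=L_1(B).
\]
Then
\begin{equation}\label{eq bounds}
-C_0|w|^K\le X(w)\le C|w|.
\end{equation}
The cancellation between two words is measured by
\[
\Delta(w,w'):=X(w)+X(w')-X(ww')=-\log\alpha(B_w,B_{w'})\ge0.
\]

\subsection{Estimates on cancellations}

\begin{proposition}\label{prop defect}
For independent random words $w,w'$ of any lengths and all $t\ge0$,
\[
\Pp\{\Delta(w,w')>t\}\le Ce^{-ct^{1/K}},
\]
with constants independent of the lengths. In particular $\EE\,\Delta(w,w')^2\le C$.
\end{proposition}

\begin{proof}
Fix $m\ge1$. Apply Proposition~\ref{prop cut} to the first $m$ letters of $w'$, conditionally on all other letters. With probability at least $1-Ce^{-cm}$ we can write $w'=w_1'w_2'$ with
\[
|w_1'|\le m\quad\text{and}\quad\alpha(B_{ww_1'},B_{w_2'})\ge a_0.
\]
If $|w'|\le m$ we simply take $w_2'$ empty.

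Next, for each $0\le j\le\min\{m,|w'|\}$, let $v_j$ be the prefix of $w'$ of length $j$. Apply the proposition to the last $m$ letters of $w$, with $v=v_j$. With probability at least $1-Ce^{-cm}$ we can write $w=w_1w_2$ with
\[
|w_2|\le m\quad\text{and}\quad\alpha(B_{w_1},B_{w_2v_j})\ge a_0.
\]
If $|w|\le m$ we take $w_1$ empty.

All these events hold together with probability at least $1-C(m+2)e^{-cm}$. When they do, the choice $j=|w_1'|$ gives
\[
X(ww')\ge X(w_1)+X(w_2w_1')+X(w_2')+2\log a_0.
\]
By subadditivity and~\eqref{eq bounds},
\[
\Delta(w,w')\le X(w_2)+X(w_1')-X(w_2w_1')-2\log a_0\le Cm^K.
\]
It remains to take $m$ proportional to $t^{1/K}$.
\end{proof}

\begin{corollary}\label{cor rate}
We have $0\le\ell_n-nL\le C$ for all $n$. The function $L_1$ is bounded and continuous on $\Scal$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop defect} gives $0\le2\ell_n-\ell_{2n}\le C$. Dividing by $2n$ and summing over the scales $n,2n,4n,\dots$ proves the inequality. So $L_1$ is the uniform limit on $\Scal$ of the bounded continuous functions $\ell_n/n$.
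\end{proof}

We will use the following decomposition. Given $m\le n$, cut a random word $w$ of length $n$ into $q=\lceil n/m\rceil\le2n/m$ blocks $w_1,\dots,w_q$, all of length $m$ except possibly the last. Reassemble $w$ in $\lceil\log_2q\rceil$ rounds. In each round merge the first piece with the second, the third with the fourth, and so on. If round $i$ consists of $q_i$ merges, then $q_i\le2^{1-i}q$ and $\sum_iq_i=q-1$. We obtain
\begin{equation}\label{eq dyadic}
X(w)=\sum_{j=1}^qX(w_j)-\sum_{i=1}^{\lceil\log_2q\rceil}S_i,
\end{equation}
where $S_i$ is a sum of $q_i$ independent variables to which Proposition~\ref{prop defect} applies.

\subsection{Large deviations estimates}

\begin{theorem}\label{thm ldt}
The set $\Scal$ satisfies {\rm(LDT)} for every $b<1/K$, and for $b=1$ if $K=1$.
\end{theorem}

\begin{proof}
Let $\Delta$ and $c$ be as in Proposition~\ref{prop defect}. For $t\ge1$ put $\lambda=\frac c2\,t^{1/K-1}$. On $\{\Delta\le t\}$ we have $\lambda\Delta\le\frac c2\Delta^{1/K}$, so
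\[
\EE\bigl[e^{\lambda\Delta}\mathbf 1_{\Delta\le t}\bigr]\le1+\lambda\,\EE\bigl[\Delta\, e^{\frac c2\Delta^{1/K}}\bigr]\le e^{C_1\lambda},
\]
with $C_1$ independent of $t$. Independence and Markov's inequality give
\[
\Pp\{S_i>C_1q_i+t\}\le Cq_ie^{-ct^{1/K}}+e^{-\frac c2t^{1/K}}.
\]
Given $\ep>0$ and $n$ large, take $t=\ep n/(4\lceil\log_2n\rceil)$. Then $0\le\sum_iS_i\le C_1q+\ep n/4$ outside an event of probability at most $Ce^{-cn^b}$, for any given $b<1/K$.

By Corollary~\ref{cor rate}, the mean of $\sum_jX(w_j)$ differs from $nL$ by at most $Cq$. Fix $m=m(\ep)$ so large that this error and $C_1q$ add up to at most $\ep n/4$. The variables $X(w_j)$ are independent and bounded by $Cm^K$. By Hoeffding's inequality, their sum is within $\ep n/2$ of its mean outside an exponentially small event. Now~\eqref{eq dyadic} proves the first assertion. Since $S_i\ge0$, it also shows that the upper tail is always exponentially small.

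Suppose now that $K=1$, so that $\bigl|X(w)-|w|L\bigr|\le C_2|w|$. For the lower tail we estimate
\[
Z_n(s):=\EE\,e^{-s(X_n-nL)},\qquad Z_0(s)=1.
\]
Let $w$ be a random word of length $n>m$. Let $\tau$ be the least $j\ge m$ for which the factorization $w=w'w''$ with $|w'|=j$ satisfies $\alpha(B_{w'},B_{w''})\ge a_0$. The value $j=n$ always qualifies. By Proposition~\ref{prop cut},
\[
\Pp\{\tau=j\mid\text{the last } n-j\text{ letters}\}\le Ce^{-c(j-m)}.
\]
Condition on these letters and apply the Cauchy--Schwarz inequality. For $0<s\le1$ we get
\begin{equation}\label{eq renewal}
Z_n(s)\le\sum_{j=m}^na_0^{-1}\bigl(Ce^{-c(j-m)}Z_j(2s)\bigr)^{1/2}\,Z_{n-j}(s).
\end{equation}

Fix $T>0$ and put $s=T/m$. For $m\le j\le2m$, the variables $s(X_j-jL)$ are bounded by $2C_2T$. By the first part they tend to $0$ in probability as $m\to\infty$, uniformly on $\Scal$. Hence $Z_j(2s)\le2$ for these $j$ when $m$ is large. For $j>2m$ and $m$ large we have $Z_j(2s)\le e^{4C_2s(j-m)}\le e^{c(j-m)/2}$.

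So for a large $m=m(T)$, the coefficients of the $Z_{n-j}(s)$ in~\eqref{eq renewal} add up to at most a constant $C_3\ge1$ which does not depend on $T$. Since $Z_n(s)\le e^{C_2T}$ for $n\le m$, induction gives $Z_n(s)\le e^{C_2T}C_3^{n/m}$ for all $n$. Thus
\[
\Pp\{X_n-nL<-\ep n\}\le e^{C_2T}\bigl(C_3e^{-\ep T}\bigr)^{n/m},
\]
and we choose $T$ with $C_3e^{-\ep T}<1$.
\end{proof}

\subsection{Central limit theorem}
Given Proposition~\ref{prop defect}, the next result is an instance of \cite[Theorems 4.1 and 4.2]{MS}. We include the short proof.

\begin{theorem}\label{thm clt}
The set $\Scal$ satisfies {\rm(CLT)}.
\end{theorem}

\begin{proof}
Put $\sigma_n=n^{-1/2}\norm{X_n-\ell_n}_{L^2}$. Centering~\eqref{eq dyadic} gives
\[
X_n-\ell_n=\sum_{j<q}\bigl(X(w_j)-\ell_m\bigr)+R_{n,m},
\]
where
\[
\norm{R_{n,m}}_{L^2}\le Cm^K+C\sum_i\sqrt{q_i}\le Cm^K+C\sqrt{n/m}.
\]
It follows that $\limsup_n|\sigma_n-\sigma_m|\le C/\sqrt m$, so $\sigma_n$ converges to some finite $\sigma$. For fixed $m$, the sum over $j<q$ divided by $\sqrt n$ converges in distribution to $\mathscr N(0,\sigma_m^2)$, while $\limsup_nn^{-1/2}\norm{R_{n,m}}_{L^2}\le C/\sqrt m$. Letting $m\to\infty$ shows that $n^{-1/2}(X_n-\ell_n)$ converges in distribution to $\mathscr N(0,\sigma^2)$. By Corollary~\ref{cor rate} we may replace $\ell_n$ with $nL$.
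\end{proof}

\subsection{Modulus of continuity}\label{modulus}

\begin{proof}[Proof of Theorem~\ref{thm dioph}]
Let $b$ be as in Theorem~\ref{thm ldt}. Only (R) remains to be proved.

Choose $\gamma>0$ with $L_2(A)+6\gamma<L_1(A)$. There are $m$ and $T$ such that
\[
\EE\max\{\log\norm{\wedge^2B^m},-T\}<m\,(2L_1(A)-6\gamma)
\]
for $B=A$. Shrink $\Ucal$ so that this inequality holds on $\Ucal$ and, by Corollary~\ref{cor rate}, so that $L_1\ge L_1(A)-\gamma/2$ on $\Scal$. By subadditivity and Hoeffding's inequality, $\log\norm{\wedge^2B^n}\le n(2L_1(A)-5\gamma)$ outside an event of probability $Ce^{-cn}$. By Theorem~\ref{thm ldt}, $X_n\ge n(L_1(A)-\gamma)$ outside an event of probability $Ce^{-cn^b}$. Therefore
\[
\Pp\{\kappa(B^n)>e^{-3\gamma n}\}\le Ce^{-cn^b}.
\]

Let $w,w',w''$ be independent random words of lengths $n$, $n$ and $jn$. By the last estimate and Proposition~\ref{prop defect}, outside an event of probability $Ce^{-cn^b}$ we have
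\[
\kappa(B_{w'})\le e^{-3\gamma n},\qquad\Delta(w,w')\le\gamma n,\qquad\Delta(w',w'')\le\gamma n.
\]
For large $n$, Lemma~\ref{lem three} then gives $|\Delta(w,w'w'')-\Delta(w,w')|\le6e^{-\gamma n}$. On the exceptional event we use the Cauchy--Schwarz inequality and the second moment bound for $\Delta$. Taking expectations,
\[
\bigl|(\ell_{(j+2)n}-\ell_{(j+1)n})-(\ell_{2n}-\ell_n)\bigr|\le Ce^{-cn^b},
\]
uniformly in $j$. Averaging over $j$ yields
\begin{equation}\label{eq fast}
|nL-(\ell_{2n}-\ell_n)|\le Ce^{-cn^b}.
\end{equation}

Let $B,B'\in\Scal$ be at a small distance $\delta$. For $|w|=n$ we have $\norm{B_w-B'_w}\le e^{Cn}\delta$. By Theorem~\ref{thm ldt}, both $\norm{B_w}$ and $\norm{B_w'}$ are at least $e^{-Cn}$ outside an event of probability $Ce^{-cn^b}$. Using~\eqref{eq bounds} on that event,
\[
|\ell_n(B)-\ell_n(B')|\le e^{C_4n}\delta+Cn^Ke^{-cn^b}.
\]
Apply this at the scales $n$ and $2n$, where $n=\lfloor\log(1/\delta)/(4C_4)\rfloor$. Together with~\eqref{eq fast} it gives (R).
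\end{proof}

\section{Null words}\label{null}

\subsection{The dichotomy}
We use the following consequence of \cite[Theorem 1]{JPT}.

\begin{theorem}[Jeronimo, Perrucci, Tsigaridas]\label{thm jpt}
Let $N\ge2$. Let $T\subset\R^N$ be a nonempty compact set defined by $m$ conditions of the form $f_i=0$ or $f_i\ge0$, and let $F$ be a polynomial which is positive on $T$. Suppose that $F$ and the $f_i$ have degree at most $D$, with $D$ even, and integer coefficients of absolute value at most $H$, with $H\ge2N+2m$. Then
\[
\min_TF\ge\bigl(16HD^N\bigr)^{-N2^ND^N}.
\]
\end{theorem}

\begin{proposition}\label{prop arithmetic}
Consider a rational family with compact parameter set $\Lambda\subset\R^N$. If none of its members has a null word, then the family is contained in $\Dcal(C_0,N+1)$ for some $C_0$.
\end{proposition}

\begin{proof}
Let $\nu$ be a common denominator of the coefficients of $A(t)$. For a word $w$ of length $n\ge1$, let $F_w(t)$ be the sum of the squares of the entries of $\nu^nA(t)_w$. Then $F_w\in\Z[t]$ is positive on $\Lambda$ and has degree at most $Cn$. The sum of the absolute values of the coefficients is a submultiplicative norm on polynomials, so the coefficients of $F_w$ are at most $e^{Cn}$ in absolute value. The conditions defining $\Lambda$ do not depend on $w$. Theorem~\ref{thm jpt} therefore gives $\min_\Lambda F_w\ge\exp(-Cn^{N+1})$. Since $F_w(t)\le d\,\nu^{2n}\norm{A(t)_w}^2$, the proposition follows.
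\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm dichotomy}]
The alternatives exclude each other, since $L_1$ is finite on a $b$-regular set. Suppose that (a) fails. Then some closed box $Q$ with rational vertices contains $t_0$ in its interior and is such that no $A(t)$ with $t\in V:=\Lambda\cap Q$ has a null word. The restriction to $V$ is a rational family with compact parameter set. By Proposition~\ref{prop arithmetic} it lies in some $\Dcal(C_0,N+1)$. After shrinking $V$, Theorem~\ref{thm dioph} gives (b).
\end{proof}

\begin{example}\label{example}
Theorem~\ref{thm dichotomy} fails for some reducible families. Let
\[
P=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad R_t=\begin{pmatrix}1&-t\\t&1\end{pmatrix},\qquad A(t)=\bigl(P\oplus\tfrac12,\ R_t\oplus\tfrac12\bigr)\in\Mat_3(\R)^2.
\]
No member has a null word, and $L_1(A(0))=0>L_2(A(0))=-\log2$. For $t_n=\tan(\pi/2n)$, $n\ge2$, we have $PR_{t_n}^nP=0$. Hence $L_1(A(t_n))=-\log2$, and $L_1$ is discontinuous at $t=0$.
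\end{example}

\subsection{Almost every cocycle}
Write $A_i=U_iV_i^T$, where $U_i$ and $V_i$ are $d\times r_i$ matrices of full rank. This parametrization is a submersion onto $\Mcal$, so null sets may be tested in the variables $(U_i,V_i)$.

\begin{lemma}\label{lem ae dioph}
For almost every $A\in\Mcal$ there is $c>0$ such that $\norm{\wedge^jA_w}\ge c^{|w|}$ for all $j\le r$ and all words $w$.
\end{lemma}

\begin{proof}
Since $\norm{\wedge^{j'}g}\le\norm{\wedge^jg}\norm g^{j'-j}$ for $j\le j'$, an exponential lower bound for one exterior power implies one for all lower powers. It therefore suffices to prove the following, by descending induction on $i$: almost surely there is $c>0$ such that $\norm{\wedge^{r_i}A_w}\ge c^{|w|}$ for all words in the letters $i,\dots,k$. The case $i=k$ holds because $A_k$ is invertible.

Fix $A_{i+1},\dots,A_k$ satisfying the statement for $i+1$. Put $\rho=r_i$, and let $(U,V)=(U_i,V_i)$ range over a ball $\Omega$. For any matrix $g$, the polynomial
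\[
\det(V^TgU)=\langle\wedge^\rho V,\,(\wedge^\rho g)\wedge^\rho U\rangle
\]
has degree at most $2\rho$. It depends linearly and injectively on $\wedge^\rho g$, so the supremum of its absolute value on $\Omega$ is comparable to $\norm{\wedge^\rho g}$. By the Remez inequality of~\cite{BrG}, a polynomial of degree at most $D$ is smaller in absolute value than $\tau$ times this supremum on a subset of $\Omega$ of measure at most $C\tau^{1/D}$.

Apply this to $g=A_w$ and $\tau=(2k)^{-2\rho|w|}$, for each word $w$ in the letters $i+1,\dots,k$. The exceptional measures are summable, and none of these polynomials is identically zero. By the Borel--Cantelli lemma, for almost every $(U,V)$ there is $c>0$ such that
\begin{equation}\label{eq det}
|\det(V^TA_wU)|\ge c^{|w|+1}
\end{equation}
for all such $w$.

A word in the letters $i,\dots,k$ has the form $w=w_0\,i\,w_1\,i\cdots i\,w_m$, where the $w_s$ do not contain $i$. Then $V^TA_wU=\prod_s(V^TA_{w_s}U)$ and $\sum_s(|w_s|+1)=|w|+1$, so~\eqref{eq det} holds for $w$ too. Its left side is at most $C\norm{\wedge^\rho A_w}$. Fubini's theorem completes the induction.
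\end{proof}

\begin{lemma}\label{lem irreducible}
On an open dense subset of $\Mcal$ of full measure, $\wedge^jA$ is irreducible for every $j\le r$.
\end{lemma}

\begin{proof}
The condition that the matrices $\wedge^jA_w$ span the full matrix algebra is Zariski open in the variables $(U_i,V_i)$, so one example suffices. Take $A_k$ diagonal with distinct prime entries, and $A_1$ of rank $r$ with all $j\times j$ minors nonzero. The polynomials in $\wedge^jA_k$ give all diagonal matrices, and $\wedge^jA_1$ has no zero entry. Together they generate the full algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm ae}]
(i) As in~\cite{DDGK2}, we induce on a singular letter. Write $A_1=UV^T$ and condition the infinite random word to start with the letter $1$. It then has the form $1\,w_1\,1\,w_2\,1\cdots$, where the words $w_s$ do not contain $1$, are i.i.d., and have geometrically distributed lengths. The matrices $M_s=V^TA_{w_s}U$ satisfy
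\[
A_{1w_11\cdots w_m1}=U\,M_1\cdots M_m\,V^T.
\]
For almost every $A$, estimate~\eqref{eq det} shows that $M_s\in\GL_r(\R)$ and $\log\norm{M_s^{\pm1}}\le C(|w_s|+1)$. The Lyapunov exponents $\lambda_1,\dots,\lambda_r$ of the sequence $(M_s)$ are thus finite. The word above has length $m/p_1+o(m)$ almost surely. Hence $L_j(A)=p_1\lambda_j$ for $j\le r$, while $L_{r+1}(A)=-\infty$.

The support of the law of $M_s$ contains $V^TU$ and $V^TA_kU$. The map from $(U,V,A_k)$ to this pair is a submersion. Almost every pair in $\GL_r(\R)$ generates a group whose Zariski closure contains $\SL_r(\R)$, so this holds for almost every $A$. By the theorem of Goldsheid and Margulis~\cite{GM}, an i.i.d.\ sequence in $\GL_r(\R)$ with this Zariski density property and with $\log\norm{M_s^{\pm1}}$ integrable has distinct Lyapunov exponents. This proves (i).

(ii) By (i) and Lemma~\ref{lem irreducible}, for almost every $A$ and each $j\le r$ the tuple $\wedge^jA$ is irreducible with simple first exponent. The map $B\mapsto\wedge^jB$ is a rational family on the set $\{\rank B_i\le r_i\}$, in which $\Mcal$ is open. Its null words are the words with $\rank B_w<j$.

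If $j\le\varrho(A)$, alternative (a) of Theorem~\ref{thm dichotomy} fails for this family, so $L_1+\dots+L_j$ is weak-H\"older near $A$. Taking differences gives the same for $L_j$. If $\varrho(A)<j\le r$, then $L_j=-\infty$ along a sequence converging to $A$, whereas $L_j(A)$ is finite.

(iii) By Lemma~\ref{lem ae dioph}, Theorem~\ref{thm dioph} applies to $\wedge^jA$ with $K=1$, for almost every $A$. It remains to show that $\sigma>0$ almost everywhere.

Replacing $A_1$ with $e^\tau A_1$ preserves the hypotheses of that theorem. It adds $j\tau N_n$ to $\log\norm{\wedge^jA^n}$, where $N_n$ counts the occurrences of the letter $1$. If $\sigma$ vanished for two values of $\tau$, then $\operatorname{Var}N_n=o(n)$. This is false, because $\operatorname{Var}N_n=np_1(1-p_1)$. So $\sigma$ vanishes at most once on each orbit of the scaling, and Fubini's theorem concludes the proof.
\end{proof}

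\subsection{Density of null words}
We create a null word by lowering the rank one step at a time. Order the eigenvalues $\lambda_1,\dots,\lambda_d$ of a matrix by decreasing modulus. Adapting a term from~\cite{BG}, call the matrix \emph{$j$-elliptic} if $\lambda_j$ and $\lambda_{j+1}$ are non-real complex conjugates and no other eigenvalue has the same modulus. This is an open condition. The argument of this pair, taken in $(0,\pi)$, is an analytic function of the matrix, which we call its \emph{angle}.

\begin{proposition}\label{prop elliptic}
Let $A\in\Mcal$. Suppose there are words $h_1,\dots,h_r$ such that $A_{h_j}$ is $j$-elliptic for each $j$, and that the corresponding angles $\phi_1,\dots,\phi_r$, as functions on $\Mcal$, have linearly independent differentials at $A$. Then the tuples with null words are dense in a neighborhood of $A$ in $\Mcal$.
\end{proposition}

\begin{proof}
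The hypothesis is open, so it suffices to find a tuple with a null word in any nonempty open set $W$ where it holds. By Lemma~\ref{lem irreducible} we may assume that $\wedge^jB$ is irreducible for all $B\in W$ and $j\le r$.

For $j=r,r-1,\dots,0$ we construct a nonempty $j$-dimensional analytic submanifold $W_j\subset W$, on which $(\phi_1,\dots,\phi_j)$ are coordinates, and a word $u_j$ with $\rank B_{u_j}\le j$ for all $B\in W_j$. The case $j=0$ is the desired conclusion. To start, take $u_r$ to be the letter $1$ and $W_r$ a small transversal to the level sets of $(\phi_1,\dots,\phi_r)$.

Suppose that $W_j$ and $u=u_j$ are given, with $j\ge1$. If $\wedge^jB_u$ vanishes on $W_j$, take $u_{j-1}=u$ and let $W_{j-1}$ be a level set of $\phi_j$ in $W_j$. Otherwise, near some $B^0\in W_j$ we can write $\wedge^jB_u=x\,\xi$, where the column $x$ and the row $\xi$ are nonzero and analytic on $W_j$.

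Put $h=h_j$. The matrix $\wedge^jB_h$ has exactly two eigenvalues of maximal modulus. They are simple and equal to $\mu e^{\pm i\phi_j}$, with $\mu$ real and nonzero. Let $E$ be the spectral projection of $\mu e^{i\phi_j}$. By irreducibility, the vectors $(\wedge^jB_z)x$ span $\wedge^j\R^d$ and the covectors $\xi(\wedge^jB_y)$ span its dual. So there are words $y,z$ such that the complex-valued analytic function
\[
\beta:=\xi\,(\wedge^jB_y)\,E\,(\wedge^jB_z)\,x
\]
does not vanish at $B^0$. On a small neighborhood of $B^0$ in $W_j$,
\[
f_n:=\mu^{-n}\,\xi\,(\wedge^jB_{yh^nz})\,x=2|\beta|\cos(n\phi_j+\arg\beta)+o(1)\qquad(n\to\infty).
\]
The error tends to zero in the $C^1$ norm, because it comes from the $n$-th power of an analytic matrix function of spectral radius less than one.

For large $n$, the function $f_n$ therefore has a zero on the $\phi_j$-coordinate line through $B^0$, at which $\partial f_n/\partial\phi_j\ne0$. Near this zero, the set $W_{j-1}:=\{f_n=0\}$ is an analytic graph over $(\phi_1,\dots,\phi_{j-1})$. For $u_{j-1}:=u\,y\,h^n\,z\,u$ we have $\wedge^jB_{u_{j-1}}=\mu^nf_n\,x\,\xi=0$ on $W_{j-1}$. This completes the induction.
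\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm open}]
The tuples in $\Mcal$ with positive entries form a nonempty open set and have no null words.

For the second assertion take $A_k$ and $A_1$ block diagonal, as follows. In $A_k$ place a multiple of a rotation in the coordinates $(j,j+1)$ for each $1\le j\le r$ with $r-j$ even. In $A_1$ do the same for each $1\le j\le r$ with $r-j$ odd, and put zeros in the last $d-r$ coordinates. Take all rotation angles in $(0,\pi)$, and fill the remaining diagonal positions with positive numbers. Choose the moduli of the nonzero blocks of each matrix to be strictly decreasing.

Then $A_k$ is invertible and $A_1$ has rank $r$. For each $j\le r$ one of these two matrices is $j$-elliptic, and the $r$ angles can be varied independently within $\Mcal$. Proposition~\ref{prop elliptic} gives an open set in which the tuples with null words are dense. By Theorem~\ref{thm ae}, $L_1$ is finite at almost every point of this set, and it is discontinuous at every such point.
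\end{proof}

\end{document}
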